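\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\def\X{{\mathbb X}}
\def\P{{\mathbb P}}
\def\k{\Bbbk}
\DeclareMathOperator{\sdef}{sdefect}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The symbolic defect of general points in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the ideal of $s$ general points of $\P^n$ in characteristic
zero. Galetto, Geramita, Shin, and Van Tuyl decided when $I^{(m)}/I^m$
is zero or cyclic in the case $n=m=2$. We extend their theorem to all
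dimensions and all powers. If $m\geq3$, then $I^{(m)}/I^m$ needs at least
two generators unless $I$ is a complete intersection. If $m=2$, we give
the complete list for $n\leq5$. For $n\geq5$ and $s\geq3$, we prove that
$I^{(2)}=I^2$ exactly when $(n+2)(n+3)/6\leq s\leq\sigma(n)$, where
$\sigma(n)=\frac{3-\sqrt3}{6}n^2+O(n^{3/2})$, and that $I^{(2)}/I^2$ can
be nonzero and cyclic only for $s=3$ and $s=\sigma(n)+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\k[x_0,\ldots,x_n]$, where $n\geq2$ and $\k$ is algebraically
closed of characteristic zero. For a homogeneous ideal $I\subseteq R$,
Galetto, Geramita, Shin, and Van Tuyl \cite{GGSV} defined the
\emph{$m$-th symbolic defect} $\sdef(I,m)$ to be the least number of
generators of the module $I^{(m)}/I^m$. Their main theorem concerns the
ideal $I_\X$ of a set $\X$ of $s$ general points in the plane. It says
that $\sdef(I_\X,2)$ is $0$ for $s=1,2,4$, is $1$ for $s=3,5,7,8$, and is
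larger for every other $s$.

In higher dimension, the closest earlier work is phrased in terms of the
Cohen--Macaulay property of $R/I_\X^2$, which is equivalent to
$\sdef(I_\X,2)=0$. Five general points of $\P^3$ have this property by
Herzog's work on Gorenstein ideals of height three \cite{He}. Mantero and
Xie \cite{MX} used Hilbert functions to obtain necessary conditions. They
also presented examples computed by Migliore, namely ten general points of
$\P^5$ and twelve of $\P^6$, and conjectured that
$\lceil(n+2)(n+3)/6\rceil$ general points of $\P^n$ give an example for
every $n\geq5$ \cite[Conjecture 6.2]{MX}. These results lead to the
following question.

\begin{ques}\label{question}
For which $n$, $s$, and $m$ does a set $\X$ of $s$ general points of
$\P^n$ have $\sdef(I_\X,m)=0$, and for which does it have
$\sdef(I_\X,m)=1$?
\end{ques}

The paper is arranged as follows. Section 2 collects the facts about
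points that we need. In Section 3 we move one of the points to bound from
below the degree of a single extra generator. This settles every case
except the square of an ideal of initial degree two. In that case the
defect is governed by the quadratic relations among the quadrics through
$\X$. Section 4 shows that, once the products of these quadrics fail to
span the quartics singular along $\X$, the failure grows at least
quadratically as points are added. Section 5 constructs a configuration
for which the failure is small, and so locates the place where it begins.
In Section 6 we assemble our answer to Question \ref{question}.

\begin{mainthm}[Theorem \ref{main}]
There are integers $\sigma(n)$, $n\geq5$, with $\sigma(5)=10$ and
\[
\sigma(n)=\frac{3-\sqrt3}{6}\,n^2+O(n^{3/2}),
\]
such that the following holds for all $n,m\geq2$ and $s$ general points
$\X\subseteq\P^n$.
\begin{enumerate}
\item[$(i)$] $\sdef(I_\X,m)=0$ if and only if
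\begin{enumerate}
\item[$(a)$] $s\leq2$ or $(n,s)=(2,4)$; or
\item[$(b)$] $m=2$ and $(n,s)=(3,5)$; or
\item[$(c)$] $m=2$, $n\geq5$, and $(n+2)(n+3)/6\leq s\leq\sigma(n)$.
\end{enumerate}
\item[$(ii)$] $\sdef(I_\X,m)=1$ if $m=2$ and either $s=3$ or $(n,s)$ is
one of
\[(2,5),\ (2,7),\ (2,8),\ (3,6),\ (3,7),\ (4,7).\]
\item[$(iii)$] $\sdef(I_\X,m)>1$ in all other cases, except possibly when
$m=2$, $n\geq6$, and $s=\sigma(n)+1$.
\end{enumerate}
\end{mainthm}

The classification is thus complete when $m\geq3$ or $n\leq5$. For large
$n$, the number in the conjecture of Mantero and Xie is the left end of an
interval of about $0.045\,n^2$ values of $s$ for which $R/I_\X^2$ is
Cohen--Macaulay. We determine the right end only asymptotically, and we do
not decide the exceptional case in $(iii)$. A dimension count suggests an
exact formula for $\sigma(n)$, but Example \ref{thirteen} shows that this
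formula fails for $n=6$. In the proof of the theorem, a machine
computation is used only for the inequality $\sigma(5)\geq10$, which we
quote from \cite{MX}.

\section{Background results}

Write $N_t=\dim R_t=\binom{n+t}{n}$. Unless we say otherwise,
$\X=\{p_1,\ldots,p_s\}$ is \emph{general}, meaning that it lies in a
suitable dense open subset of $(\P^n)^s$, which may depend on $m$. We put
\[
I=I_\X,\qquad M=I^{(m)}/I^m,\qquad
\alpha=\min\{t\mid I_t\neq0\},\qquad q=\dim I_\alpha=N_\alpha-s .
\]
The ideal $I^{(m)}$ consists of the forms with multiplicity at least $m$
at every $p_i$. Hence
\begin{equation}\label{count}
\dim I^{(m)}_t\geq N_t-sD,\qquad\text{where } D=\binom{n+m-1}{n}.
\end{equation}
The symbolic and ordinary powers of a reduced complete intersection agree
\cite[Lemma 2.2]{GGSV}. This applies when $s\leq2$ or $(n,s)=(2,4)$. We
will also use the Alexander--Hirschowitz theorem.

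\begin{thm}[\cite{AH}]\label{AH}
For $t\geq3$ we have $\dim I^{(2)}_t=\max\{0,N_t-(n+1)s\}$, unless
$(n,t,s)$ is $(2,4,5)$, $(3,4,9)$, $(4,4,14)$, or $(4,3,7)$. In these four
cases the dimension is $1$.
\end{thm}

The next criterion is standard. Here $\Omega$ is the cotangent bundle of
$\P^n$.

\begin{lem}\label{omega}
Let $Z\subseteq\P^n$ be a finite scheme that imposes independent
conditions on forms of degree $t\geq1$. Then $I_Z$ is generated in degrees
at most $t+1$. It is generated in degrees at most $t$ if and only if
$H^0(\Omega(t+1))\to H^0(\Omega(t+1)|_Z)$ is surjective.
\end{lem}

\begin{proof}
Since $H^1(\mathcal I_Z(t))=0$, the sheaf $\mathcal I_Z$ is
$(t+1)$-regular. The Euler sequence identifies the cokernel of
$R_1\otimes(I_Z)_t\to(I_Z)_{t+1}$ with
$H^1(\Omega(t+1)\otimes\mathcal I_Z)$. This is the cokernel of the
restriction map because $H^1(\Omega(t+1))=0$.
\end{proof}

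Set
\[s^*=n+1+\lfloor n^2/4\rfloor .\]
The first assertion below follows from the work of Conca, Trung, and Valla
\cite{CTV} on the Koszul property. We include a short proof.

\begin{lem}\label{generation}
If $n+1\leq s\leq s^*$, then $I$ is generated by quadrics. Moreover,
$\dim I^{(2)}_4=N_4-(n+1)s$, and $I^{(2)}$ is generated in degrees at most
$4$.
\end{lem}

\begin{proof}
Choose a bipartite graph on $\{1,\ldots,n\}$ with $s-n-1$ edges. In the
chart $x_0=1$ take the origin, the unit vectors $e_i$, and the points
$e_i+e_j$ for the edges $ij$. The quadrics $x_i(x_i-x_0)$, together with
$x_ix_j$ for the non-edges $ij$, vanish at these $s$ points. Modulo these
quadrics, $R$ is spanned over $\k[x_0]$ by $s$ elements: $1$, the
$x_i$ with $i\geq1$, and the $x_ix_j$ for the edges. The coordinate ring
of the points has rank $s$ over $\k[x_0]$. So the quadrics generate the
ideal of the points, and the points impose independent conditions on
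quadrics. By semicontinuity $R_1I_2=I_3$ for general $\X$, and Lemma
\ref{omega} shows that $I$ is generated by quadrics.

Fix $p\in\X$ and let $\X'=\X\setminus\{p\}$. The quadrics through $\X$
generate the maximal ideal at $p$, and some quadric through $\X'$ misses
$p$. So the quadrics through $\X'$ realize every $1$-jet at $p$.
Multiplying them by one that misses $p$, we obtain quartics that vanish
doubly on $\X'$ and realize every $1$-jet at $p$. This gives the value of
$\dim I_4^{(2)}$.

By Lemma \ref{omega}, the sections of $\Omega(3)$ that vanish on $\X'$
take every value at $p$. Their products with the quadrics through $\X'$
vanish doubly on $\X'$ and span the $1$-jets of $\Omega(5)$ at $p$. Now
apply Lemma \ref{omega} to the scheme defined by $I^{(2)}$, with $t=4$.
\end{proof}

\section{The degree of an extra generator}

We start by differentiating a moving hypersurface, a device familiar from
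the study of Seshadri constants \cite{EL}. For $n=m=2$ and $s\geq10$, the
resulting degree bound was obtained from Theorem \ref{AH} in the proof of
\cite[Theorem 6.3]{GGSV}.

\begin{lem}\label{moving}
If $\sdef(I,m)\leq1$, then $M_t=0$ for $t\leq m\alpha-2$. Consequently,
\[
\dim M_{m\alpha-1}\leq1,\qquad \dim M_{m\alpha}\leq n+1,\qquad
\dim M_{m\alpha+1}\leq N_2 .
\]
If also $I^{(m)}_{m\alpha-1}=0$, then $\dim M_{m\alpha}\leq1$ and
$\dim M_{m\alpha+1}\leq n+1$.
\end{lem}

\begin{proof}
Suppose that $M$ is generated by the class of a nonzero form $F$ of degree
$d\leq m\alpha-2$. Then $I^{(m)}_d=\k F$ and $I^{(m)}_{d+1}=R_1F$. Over a
dense open set of configurations the spaces $I^{(m)}_d$ form a line
bundle, and the multiplicity $k\geq m$ of $F$ at $p_1$ is constant.

Take affine coordinates $y=(y_1,\ldots,y_n)$ centered at $p_1$, and move
$p_1$ to $y=u$ while fixing the other points. We obtain forms $F_u$,
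regular in $u$ near $0$, with $F_0=F$ and
$F_u(y+u)\in\langle y\rangle^k$. Choose $j$ so that
$\partial F/\partial y_j$ has order $k-1$ at $p_1$, and let
$G=(\partial F_u/\partial u_j)|_{u=0}\in R_d$. Differentiation gives
$G+\partial F/\partial y_j\in\langle y\rangle^k$. Thus $G$ has
multiplicity exactly $k-1$ at $p_1$, and it has multiplicity at least $m$
at the other points. If $\ell_1,\ell_2$ are independent linear forms
vanishing at $p_1$, then $\ell_1G,\ell_2G\in I^{(m)}_{d+1}=R_1F$. So $F$
divides $G$, which contradicts their multiplicities at $p_1$.

The dimension bounds follow because $M$ is a quotient of $R(-d)$ for some
$d\geq m\alpha-1$, and we may take $d\geq m\alpha$ when
$I^{(m)}_{m\alpha-1}=0$.
\end{proof}

\begin{lem}\label{numerical}
Suppose that $\alpha,m\geq2$, and that either $m\geq3$ or $n,\alpha\geq3$.
If $\sdef(I,m)\leq1$, then $m\geq3$ and $(n,s)$ is one of
\[
(2,4),\ (2,5),\ (2,8),\ (2,9),\ (3,6),\ (3,7),\ (3,8),\ (3,9),\ (4,14).
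\]
\end{lem}

\begin{proof}
Define
\[
\rho=\frac{N_{m\alpha-1}}{D}=\prod_{i=0}^{n-1}\frac{m\alpha+i}{m+i},
\qquad
e(q)=N_{m\alpha}-(N_\alpha-q)D-\binom{q+m-1}{m}.
\]
The space $(I^m)_{m\alpha}$ is a quotient of $\Sym^mI_\alpha$, so
$\dim M_{m\alpha}\geq e(q)$. By \eqref{count} and Lemma \ref{moving},
\begin{equation}\label{necessary}
s=N_\alpha-q\geq\rho-\frac1D\qquad\text{and}\qquad e(q)\leq n+1 .
\end{equation}
The number $\rho$ increases with $m$. Also
$e(q+1)-e(q)=\binom{n+m-1}{m-1}-\binom{q+m-1}{m-1}$, so $e$ is concave,
and it is nondecreasing for $1\leq q\leq n+1$.

\smallskip
\noindent{\it Case 1: $n=2$ and $m\geq3$.}
Here $\rho\geq\alpha(3\alpha+1)/4$ and $D\geq6$. Hence
$q\leq\frac76+\alpha(5-\alpha)/4$, so $q\leq2$. If $\alpha\geq4$, then
$e(q)\geq e(1)=\alpha(\alpha-3)m(m-1)/4\geq6$, contrary to
\eqref{necessary}. This leaves $s=4,5,8,9$.

\smallskip
\noindent{\it Case 2: $n\geq3$ and $\alpha\geq3$.}
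Since $q\geq1$, we must have $\rho<N_\alpha$. In the product
\[
\frac{\rho}{N_\alpha}=\prod_{i=0}^{n-1}
\frac{(m\alpha+i)(i+1)}{(m+i)(\alpha+i+1)},
\]
the $i$-th factor is nondecreasing in $m$ and in $\alpha$, and it is at
least $1$ exactly when $i(m\alpha-m-\alpha)\geq m$. So the inequality
$\rho\geq N_\alpha$ persists when $n$, $\alpha$, or $m$ increases. It
holds when $(n,\alpha,m)$ is
\[
(11,3,2),\ (5,3,3),\ (4,3,4),\ (3,3,6),\ (5,4,2),\ (3,4,3),\ (4,5,2),\
(3,6,2).
\]
For $(3,3,5)$, condition \eqref{necessary} gives $s\geq679/35>19$, which
is also impossible. Table \ref{table} lists the remaining triples, the
largest value $\bar q$ of $q$ allowed by the first inequality in
\eqref{necessary}, and the lower bound $\min\{e(1),e(\bar q)\}$ for
$e(q)$. This bound always exceeds $n+1$.

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|cccccccc|cc|c|cc|c|}
\hline
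$(\alpha,m)$&\multicolumn{8}{c|}{$(3,2)$}&\multicolumn{2}{c|}{$(3,3)$}
&$(3,4)$&\multicolumn{2}{c|}{$(4,2)$}&$(5,2)$\\
\hline
$n$&3&4&5&6&7&8&9&10&3&4&3&3&4&3\\
$\bar q$&6&10&14&18&21&22&19&13&3&2&1&5&4&1\\
bound&7&30&105&291&693&1463&2805&4872&29&204&74&28&149&65\\
\hline
\end{tabular}
\medskip
\caption{Lower bounds for $e(q)$ when $n,\alpha\geq3$}\label{table}
\end{table}

\noindent{\it Case 3: $n\geq3$, $\alpha=2$, and $m\geq3$.}
If $n=3$, then $\rho\geq28/5$ and $D\geq10$, so $6\leq s\leq9$. Assume
that $n\geq4$ and $(n,s)\neq(4,14)$. Then $q\geq q_0$, where $q_0=2$ for
$n=4$ and $q_0=1$ for $n\geq5$.

We first show that $e(q_0)>n+1$. We have $e(1)=D(\tau-N_2+1)-1$, where
\[\tau=\frac{N_{2m}}{D}=\prod_{i=1}^n\frac{2m+i}{m+i-1}.\]
For $n=4$ we find $\tau=14+\frac{2(m-2)(m-3)}{m(m+3)}\geq14$, so
$e(2)=e(1)+D-m\geq D-m-1\geq11$. For $n=5$ we get
$\tau\geq14\cdot\frac{11}{7}>21=N_2$. For $i\geq6$ the $i$-th factor is at
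least $(i+6)/(i+2)\geq(i+2)/i$. Thus $\tau\geq N_2$ for all $n\geq5$, and
then $e(1)\geq D-1>n+1$.

If $m\geq4$, then $D\geq35$ and $\rho\geq(n+4)(n+5)(n+6)(n+7)/840$. The
last expression exceeds $9.4$, $14.1$, $20.4$, $28$ for $n=4,5,6,7$, and
its ratio to $\binom{n+1}{2}$ is nondecreasing for $n\geq4$. Therefore
$s\geq\binom{n+1}{2}$, that is, $q\leq n+1$. This gives
$e(q)\geq e(q_0)>n+1$, a contradiction.

If $m=3$, then $N_2-\rho=2n-n(n-7)(n-11)/60\leq2n+\frac35$ and $D\geq15$.
So $q\leq2n$, and $q\leq6$ when $n=4$. For $n=4$ we have $e(6)=19$. For
$n\geq5$ we have $\binom n4\geq\frac12\binom n2$, and therefore
\[
e(2n)=\binom n6+6\binom n5+9\binom n4-4\binom n2
\geq6+\frac12\binom n2>n+1 .
\]
By concavity, $e(q)>n+1$, again a contradiction.
\end{proof}

\begin{lem}\label{special}
We have $\sdef(I,m)>1$ in each of the following cases:
\begin{enumerate}
\item[$(i)$] $m\geq3$ and $(n,s)$ is $(2,5)$, $(2,8)$, $(2,9)$, $(3,6)$,
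or $(3,7)$;
\item[$(ii)$] $m\geq2$ and $(n,s)$ is $(3,8)$, $(3,9)$, or $(4,14)$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with two classical vanishing statements.

\smallskip
\noindent{\it Claim.} No plane octic is triple at eight general points,
and no quintic surface in $\P^3$ is triple at six general points.

\smallskip
\noindent{\it Proof of Claim.}
By semicontinuity we may put the eight points on a smooth cubic $C$, with
$\mathcal O_C(8)(-3\X)$ nontrivial. The octic then contains $C$. By
B\'ezout's theorem so does the residual quintic, and so does the residual
conic, which is absurd.

For a quintic $F$, take four of the points to be the coordinate points.
Every exponent in $F$ is then at most $2$, so
$(x_0x_1x_2x_3)^2F(x_0^{-1},\ldots,x_3^{-1})$ is a cubic through the
coordinate points that is triple at two general points. It is a union of
three planes through a general line. Such a union cannot contain the four
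coordinate points. \hfill$\Box$

\smallskip
In every case but $(2,5)$, we now show that a bound of Lemma \ref{moving}
fails. When $q=1$, we let $f$ span $I_\alpha$, so that
$(I^m)_{m\alpha+1}=f^{m-1}I_{\alpha+1}$.

For $(2,8)$ we have $\dim M_{3m}\geq e(2)=\binom m2$. For $(3,6)$ and
$(3,7)$ we have $\dim M_{2m}\geq e(4)=e(3)=\binom{m+1}{3}$. For $(2,9)$,
inequality \eqref{count} gives $\dim M_{3m+1}\geq(3m+3)-6$. These numbers
are too large when $m\geq4$. When $m=3$, the claim gives
$I^{(3)}_{3\alpha-1}=0$, and they violate the sharper bounds of Lemma
\ref{moving}.

For $(3,8)$, the space $R_1I_2$ has codimension $4$ in $I_3$, so
$\dim(I^m)_{2m+1}\leq4(m+1)+4m$. By \eqref{count},
$\dim I^{(m)}_{2m+1}\geq2(m+1)(m+2)$. Thus $\dim M_{2m+1}\geq2m(m-1)$,
which exceeds $N_2=10$ for $m\geq3$. For $m=2$, Theorem \ref{AH} shows
that $M$ vanishes in degrees at most $4$, while $\dim M_5\geq4$.

For $(3,9)$ and $m\geq3$, the subspace $f^{m-3}I^{(3)}_7$ gives
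$\dim M_{2m+1}\geq30-11>10$. For $m=2$ we have $I^{(2)}_3=0$ and
$\dim M_5\geq20-11>4$. For $(4,14)$, the subspace $f^{m-2}I^{(2)}_5$ gives
$\dim M_{2m+1}\geq56-21>15$.

Finally, let $(n,s)=(2,5)$. Since $\dim I^{(2)}_5\geq6$ and
$\dim fI_3=5$, there is a form $G\in I^{(2)}_5\setminus fI_3$. The conic
$f$ is smooth, so it does not divide $G$. The class of $f^{m-2}G$ in
$M_{2m+1}$ is nonzero. Hence, if $I^{(m)}=I^m+\langle F\rangle$, then
$\deg F\leq2m+1$. As $2(2m+1)<5m$, B\'ezout's theorem shows that $f$
divides $F$. It also divides every element of $(I^m)_{3m-1}$, and hence
every element of $I^{(m)}_{3m-1}$. But this space contains $g^{m-2}G$ for
$g\in I_3\setminus fR_1$, a contradiction.
\end{proof}

It remains to consider points that do not span $\P^n$.

\begin{lem}\label{few}
If $3\leq s\leq n$, then $\sdef(I,2)=\binom s3$, and $\sdef(I,m)>1$ for
$m\geq3$.
\end{lem}

\begin{proof}
We may take $\X$ to be the first $s$ coordinate points, so
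$I=I'R+\langle x_s,\ldots,x_n\rangle$ with
$I'=\langle x_ix_j\mid i<j<s\rangle\subseteq\k[x_0,\ldots,x_{s-1}]$. A
monomial of $I^{(2)}$ that involves one of $x_s,\ldots,x_n$ lies in $I^2$.
Any other is divisible by some $x_i^2x_j^2$ or by some $x_ix_jx_k$, with
distinct indices less than $s$. So these $\binom s3$ cubics minimally
generate $I^{(2)}/I^2$.

Setting $x_s=\cdots=x_n=0$ maps $M$ onto $(I')^{(m)}/(I')^m$. The ideal
$I'$ defines $s$ general points of $\P^{s-1}$. For $m\geq3$, Lemma
\ref{numerical} shows that this module needs at least two generators.
\end{proof}

\section{Relations among quadrics}

In this section and the next, $m=2$ and $n\geq3$. We regard $\Sym^2R_2$ as
the space of symmetric bilinear forms on $R_2^*$, and we let $K$ be the
kernel of the multiplication map $\Sym^2R_2\to R_4$. Write
$\ev_p\in R_2^*$ for evaluation at a vector representing the point $p$.
The quadratic relations among the quadrics through $\X$ form the space
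\[
K_\X=K\cap\Sym^2I_2
=\{\beta\in K\mid\beta(\ev_p,-)=0\text{ for all }p\in\X\}.
\]
For $s$ general points, set
\[
\kappa(s)=\dim K_\X,\qquad\varepsilon(s)=\kappa(s)-\kappa(s+1),\qquad
z(s)=\dim M_4 .
\]
Put $B=\binom{n+1}{2}$. For $n+1\leq s<N_2$, define
\[
\chi(s)=N_4-(n+1)s-\binom{N_2-s+1}{2}
=\binom{n+1}{4}-\frac{(B-s)(B-s+1)}{2}.
\]
By \eqref{count} and Lemma \ref{generation},
\begin{equation}\label{euler}
z(s)\geq\chi(s)+\kappa(s),\qquad\text{with equality if }s\leq s^*.
\end{equation}
In particular,
\begin{equation}\label{increment}
z(s+1)-z(s)=B-s-\varepsilon(s)\qquad\text{for }n+1\leq s<s^*.
\end{equation}

The next two lemmas are in the spirit of the stationarity lemma of
Blomenhofer and Casarotti \cite{BC}, which builds on work of
\AA dlandsvik. Our subspaces never become stationary, because each new
point cuts out a hyperplane, so we need an additional descent. For a space
of forms $E$, let $E(-y)$ be the subspace of forms vanishing at $y$.

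\begin{lem}\label{descent}
Let $T\subseteq R_2$ be a subspace and let $k\geq2$. Let $E$ be a rational
map from $(\P^n)^j$ to the Grassmannian of $k$-dimensional subspaces of
$T$. Suppose that $E(p_1,\ldots,p_j)(-p_{j+1})$ is symmetric in
$p_1,\ldots,p_{j+1}$. Then the general values of $E$ span a space of
dimension $k+j$.
\end{lem}

\begin{proof}
We use induction on $j$, the case $j=0$ being clear. Since $k\geq2$, we
have $E=E(-y)+E(-y')$ for general $y,y'$. So $E$ is itself symmetric. Fix
general $p_1,\ldots,p_{j-1}$ and write $E_x=E(p_1,\ldots,p_{j-1},x)$. For
general $x,y,y'$ we have $E_x(-y)=E_y(-x)$, and therefore
\[E_x=E_y(-x)+E_{y'}(-x).\]
Thus $E_x$ vanishes at $x$ and lies in $E'=E_y+E_{y'}$. The spaces $E_y$
and $E_{y'}$ share a hyperplane. They are distinct, because only the first
vanishes at $y$. So $\dim E'=k+1$.

Being the span of the general $E_x$, the space $E'$ does not depend on
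$y,y'$, and it is a rational function of $p_1,\ldots,p_{j-1}$. Comparing
dimensions gives $E'(-x)=E_x$, which is symmetric in
$p_1,\ldots,p_{j-1},x$. The induction hypothesis applies to $E'$, whose
general values have the same span as those of $E$.
\end{proof}

\begin{lem}\label{growth}
For every $s\geq1$,
\[
\varepsilon(s)\leq\max\{0,B-s\}\qquad\text{and}\qquad
\varepsilon(s+1)\leq\max\{0,\varepsilon(s)-1\}.
\]
If $\varepsilon(s)<B-s$, then
$\varepsilon(s+j)\leq\max\{0,\varepsilon(s)-2j\}$ for all $j\geq0$.
\end{lem}

\begin{proof}
Fix a point $p$, and let $T$ be the space of quadrics singular at $p$. It
has dimension $B$. It is the symmetric square of the space of linear forms
vanishing at $p$, so it is irreducible under the stabilizer $G_p$ of $p$
in $\mathrm{GL}_{n+1}$.

For $\beta\in K$ the quartic $x\mapsto\beta(\ev_x,\ev_x)$ is zero.
Differentiating it at $p$ shows that the quadric $\beta(\ev_p,-)$ lies in
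$T$. Let $E_\X\subseteq T$ be the image of $K_\X$ under
$\beta\mapsto\beta(\ev_p,-)$. The kernel of this map on $K_\X$ is
$K_{\X\cup\{p\}}$. Since $\P^n$ is homogeneous, it follows that
$\dim E_\X=\varepsilon(s)$ for general $\X$. By the symmetry of $\beta$,
the elements of $E_\X$ vanish on $\X$. Also
$E_{\X\cup\{y\}}\subseteq E_\X(-y)$. These facts give the first two
inequalities.

Suppose that $\varepsilon(s)\geq2$ and
$\varepsilon(s+1)=\varepsilon(s)-1$. Then $E_\X(-y)=E_{\X\cup\{y\}}$ is
symmetric in all $s+1$ points. By Lemma \ref{descent}, the general $E_\X$
span a space of dimension $\varepsilon(s)+s$. This span is
$G_p$-invariant, so it equals $T$, and $\varepsilon(s)=B-s$.

Hence $2\leq\varepsilon(s)<B-s$ implies
$\varepsilon(s+1)\leq\varepsilon(s)-2<B-(s+1)$. If
$\varepsilon(s)\leq1$, then all later values are zero. The last assertion
follows by induction on $j$.
\end{proof}

\begin{lem}\label{many}
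If $n\geq4$, $s^*\leq s<N_2$, and $(n,s)\neq(4,14)$, then $\chi(s)\geq2$.
\end{lem}

\begin{proof}
Put $\delta=B+1-s$. Then $\chi(s)=\binom{n+1}{4}-\delta(\delta-1)/2$ and
$1-n\leq\delta\leq(n-1)^2/4$. If $\delta\geq0$, then
\[
\frac{\delta(\delta-1)}2\leq\frac{(n-1)^2(n+1)(n-3)}{32}
\leq\frac34\binom{n+1}{4},
\]
so $\chi(s)>1$. If $\delta<0$ and $n\geq5$, then
$\chi(s)\geq\binom{n+1}{4}-\binom n2\geq5$. If $\delta<0$ and $n=4$, then
$\delta\geq-2$ and $\chi(s)\geq2$.
\end{proof}

For the $n+1$ coordinate points, $I^{(2)}_4$ is spanned by the monomials
with all exponents at most $2$. These lie in $I^2$, so $z(n+1)=0$. On the
other hand $z(s^*)>0$. This follows from Lemma \ref{many} when $n\geq4$,
and from $\chi(6)=1$ when $n=3$.

\begin{defn}
Let $\sigma=\sigma(n)$ be the largest $s$ such that $n+1\leq s<s^*$ and
$z(s)=0$.
\end{defn}

\begin{thm}\label{threshold}
We have $z(s)=0$ for $n+1\leq s\leq\sigma$, and
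\[
z(\sigma+j+1)-z(\sigma+j)\geq\min\{j+1,\,B-\sigma-j\}\geq1
\qquad\text{for }0\leq j<s^*-\sigma .
\]
\end{thm}

\begin{proof}
Note that $s^*\leq B$. By \eqref{increment} and Lemma \ref{growth}, $z$ is
nondecreasing on $[n+1,s^*]$. Since $z(\sigma+1)>0$, we have
$\varepsilon(\sigma)\leq B-\sigma-1$. Lemma \ref{growth} then gives
$\varepsilon(\sigma+j)\leq\max\{0,B-\sigma-1-2j\}$. Substitute this in
\eqref{increment}.
\end{proof}

In $\P^3$ and $\P^4$, Lemma \ref{growth} is enough to find the threshold.

\begin{cor}\label{lowdim}
For $n=3$ we have $\sigma=5$ and $z(6)=1$. For $n=4$ we have $\sigma=7$
and $z(8)\geq2$.
\end{cor}

\begin{proof}
We use $\kappa(s)=\sum_{j\geq0}\varepsilon(s+j)$ and
$\kappa(n+1)=-\chi(n+1)$.

Let $n=3$, so $B=6$ and $\kappa(4)=2$. If $\varepsilon(4)<2$, then Lemma
\ref{growth} gives $\kappa(4)\leq1$. So $\varepsilon(4)=2$ and
$\kappa(5)=\kappa(6)=0$. Now \eqref{euler} gives $z(5)=0$ and $z(6)=1$.

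Let $n=4$, so $B=10$ and $\kappa(5)=10$. If $\varepsilon(5)<5$, then
$\kappa(5)\leq4+2$. So $\varepsilon(5)=5$ and $\kappa(6)=5$. If
$\varepsilon(6)<4$, then $\kappa(6)\leq3+1$. So $\varepsilon(6)=4$, and
$z(7)=0$ by \eqref{increment}. Finally, $z(8)\geq\chi(8)=2$.
\end{proof}

\section{An asymptotic formula for the threshold}

By Theorem \ref{threshold}, an upper bound for one value $z(s)$ gives a
lower bound for $\sigma(n)$. We obtain such a bound by dividing the
variables into blocks. The way we split the resulting multilinear problems
resembles the induction of Abo, Ottaviani, and Peterson \cite{AOP} for
Segre varieties.

Let $c$ be a positive multiple of $6$, and let $r=\lceil c/\sqrt3\,\rceil$.
Then
\[c/2\leq r\leq2c/3\qquad\text{and}\qquad3r^2\geq c^2 .\]
Let $V_1,V_2,\ldots$ be the spans of disjoint sets of $c$ variables. In
the space $\P^{c-1}$ whose coordinates are the variables of $V_i$, fix a
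rational normal curve $C_i$ through the coordinate points. For $i<j$,
choose $c(c-r)$ points $(u,v)\in C_i\times C_j$ whose tensors $u\otimes v$
are linearly independent. Let
\[W_{ij}=W_{ji}\subseteq V_iV_j\]
be the space of bilinear forms vanishing at these points. It has dimension
$rc$.

The choices form an irreducible variety. Taking $u$ and $v$ to be
coordinate points shows that every span of $rc$ monomials of $V_iV_j$
occurs as $W_{ij}$. The dimension of a sum of products of such spaces is
lower semicontinuous. So a spanning statement holds for general choices if
it holds for one choice. When several statements are needed at once, we
may check each one on a different choice.

\begin{lem}\label{fourblocks}
For general choices,
$W_{12}W_{34}+W_{13}W_{24}+W_{14}W_{23}=V_1V_2V_3V_4$.
\end{lem}

\begin{proof}
Put $t=3r-c$, so $0<t\leq c$. By partitioning the variables, write
$V_1=U_2\oplus U_3\oplus U_4$ with $\dim U_i=c/3$, and
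$V_j=V_j'\oplus V_j''$ with $\dim V_j'=t$ for $j=2,3,4$. For each cyclic
permutation $(i,j,k)$ of $(2,3,4)$, specialize
\[W_{1j}=U_jV_j\oplus U_iV_j' .\]
This space has the required dimension $c(c+t)/3=rc$. Now
\[W_{1i}W_{jk}+W_{1j}W_{ik}\supseteq U_i\,(V_iW_{jk}+V_j'W_{ik}).\]
So it suffices to prove, separately for the three cyclic permutations,
that
\[V_iW_{jk}+V_j'W_{ik}=V_iV_jV_k\]
for general $W_{jk}$ and $W_{ik}$. Partition the variables of $V_k$ to get
$V_k=A\oplus A'$ with $\dim A=r$. The equality holds if $W_{ik}=V_iA$ and
$W_{jk}\supseteq V_j''V_k\oplus V_j'A'$. The last space has dimension
$c^2-tr=rc-(3r^2-c^2)\leq rc$, so this choice is available.
\end{proof}

\begin{lem}\label{threeblocks}
For general choices, $(\Sym^2V_1)W_{23}+W_{12}W_{13}$ has codimension at
most $3c^3/2$ in $(\Sym^2V_1)V_2V_3$.
\end{lem}

\begin{proof}
The general codimension is unchanged if we move $C_1$ by
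$\mathrm{GL}(V_1)$. So, for any $\eta\neq0$, we may replace $C_1$ by the
curve $t\mapsto(\eta^{i^2}t^i)_{1\leq i\leq c}$. As $\eta\to0$, the point
with parameter $t=\lambda\eta^{-2j-1}$ tends to $e_j+\lambda e_{j+1}$. We
can therefore specialize the chosen points $u\in C_1$ to general points of
the $c/2$ disjoint lines $\langle e_1,e_2\rangle$,
$\langle e_3,e_4\rangle$, \dots. For each of $W_{12}$ and $W_{13}$, put
$2(c-r)$ of these points on each line, keeping the points $v$ general on
$C_2$ and $C_3$. The tensors $u\otimes v$ remain independent, so
semicontinuity applies.

Now $V_1$ is a direct sum of $c/2$ spaces $U$ of dimension two. For
$j=2,3$, the space $W_{1j}$ is a direct sum of spaces
$W_j^U\subseteq UV_j$ of dimension $2r\geq c$. These vary independently in
irreducible families that contain all spans of $2r$ monomials. The spaces
$(\Sym^2U)V_2V_3$ have total dimension $3c^3/2$. So it suffices to show,
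for distinct summands $U$ and $U'$, that
\[UU'W_{23}+W_2^UW_3^{U'}+W_3^UW_2^{U'}=UU'V_2V_3 .\]
Let $x,y$ be the variables of $U$, and specialize so that
$W_2^U\supseteq xV_2$ and $W_3^U\supseteq yV_3$. It remains to prove, for
general choices, that
\[U'W_{23}+V_2W_3^{U'}=U'V_2V_3,\]
together with the same statement with $2$ and $3$ exchanged. Write
$V_3=A\oplus A'$ with $c/2$ variables in each summand. The displayed
equality holds when $W_3^{U'}\supseteq U'A$ and $W_{23}\supseteq V_2A'$,
and this choice is available because $r\geq c/2$. The other statement is
symmetric.
\end{proof}

\begin{thm}\label{asymptotic}
Let $\gamma=(3-\sqrt3)/6$. Then
\[\gamma n^2-O(n^{3/2})\leq\sigma(n)\leq\gamma n^2+O(n).\]
\end{thm}

\begin{proof}
By \eqref{euler} we have $\chi(\sigma)\leq0$, that is,
\begin{equation}\label{upper}
\binom{B+1-\sigma}{2}\geq\binom{n+1}{4}.
\end{equation}
Since $\sigma\leq B$ and $\gamma=\frac12-\frac1{\sqrt{12}}$, this gives
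the upper bound.

For the lower bound, let $n$ be large. Take $c=6\lceil\sqrt n\,\rceil$ and
$b=\lfloor(n+1)/c\rfloor$. Partition the variables to get
$R_1=V_0\oplus V_1\oplus\cdots\oplus V_b$, with $\dim V_0<c$ and
$\dim V_i=c$ for $i\geq1$. The curves $C_1,\ldots,C_b$ lie in disjoint
coordinate subspaces of $\P^n$. Choose the $W_{ij}$ generally. Let $Y$
consist of $2c-1$ distinct points on each $C_i$, together with a point
$u+v$ for each pair $(u,v)$ used to define a space $W_{ij}$. Here $u$ and
$v$ stand for representing vectors. The number of points is
\[
s_1=b(2c-1)+\binom b2c(c-r)=\gamma n^2+O(n^{3/2}).
\]

The evaluations at the $2c-1$ points of $C_i$ form a basis for the span of
all $\ev_u$ with $u\in C_i$. Modulo these spans, $\ev_{u+v}$ is the
functional $u\otimes v$ on the summand $V_iV_j$ of $R_2$. So $Y$ imposes
independent conditions on quadrics. The space $W$ of quadrics through $Y$
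contains $V_0R_1$ and all the $W_{ij}$. It also contains the space
$W_{ii}\subseteq\Sym^2V_i$ of quadrics through $C_i$, which has
codimension $2c-1$.

We bound the codimension of $W^2$ in $R_4$ one multidegree at a time. Let
$i,j,k,l$ denote distinct positive indices.
\begin{enumerate}
\item[$(a)$] $W^2$ contains $V_iV_jV_kV_l$, by Lemma \ref{fourblocks}.
\item[$(b)$] $W^2$ contains $V_iV_jV_kV_0$. To see this, replace every
variable of $V_l$ by a given $x\in V_0$ in the equality of Lemma
\ref{fourblocks}, and use $xR_1\subseteq W$.
\item[$(c)$] By Lemma \ref{threeblocks}, $W_{ii}W_{jk}+W_{ij}W_{ik}$ has
codimension at most $3c^3/2+(2c-1)rc$ in $(\Sym^2V_i)V_jV_k$. These
multidegrees contribute $O(b^3c^3)$ in total.
\item[$(d)$] Every other multidegree involves at most two of
$V_1,\ldots,V_b$. These have total dimension $O(b^2c^4)$.
\end{enumerate}
So $W^2$ has codimension $O(n^3)$ in $R_4$. By semicontinuity,
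$z(s_1)=O(n^3)$.

Because $\gamma<1/4$, we have $s_1\leq s^*$ and $2s_1\leq B$ for large
$n$. If $s_1>\sigma$, then Theorem \ref{threshold} gives
$z(s_1)\geq1+2+\cdots+(s_1-\sigma)$. Hence $s_1-\sigma=O(n^{3/2})$.
\end{proof}

\section{General sets of points}

We can now prove the theorem stated in the introduction.

\begin{thm}\label{main}
We have $\sigma(5)=10$ and $\sigma(n)=\frac{3-\sqrt3}{6}n^2+O(n^{3/2})$.
For $n,m\geq2$ and $s$ general points $\X\subseteq\P^n$, the following
hold.
\begin{enumerate}
\item[$(i)$] $\sdef(I_\X,m)=0$ if and only if
\begin{enumerate}
\item[$(a)$] $s\leq2$ or $(n,s)=(2,4)$; or
\item[$(b)$] $m=2$ and $(n,s)=(3,5)$; or
\item[$(c)$] $m=2$, $n\geq5$, and $(n+2)(n+3)/6\leq s\leq\sigma(n)$.
\end{enumerate}
\item[$(ii)$] $\sdef(I_\X,m)=1$ if $m=2$ and either $s=3$ or $(n,s)$ is
one of
\[(2,5),\ (2,7),\ (2,8),\ (3,6),\ (3,7),\ (4,7).\]
\item[$(iii)$] $\sdef(I_\X,m)>1$ in all other cases, except possibly when
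$m=2$, $n\geq6$, and $s=\sigma(n)+1$.
\end{enumerate}
\end{thm}

\begin{proof}
The asymptotic formula is Theorem \ref{asymptotic}. For ten general points
of $\P^5$, the ring $R/I^2$ is Cohen--Macaulay by \cite[Section 6]{MX}, so
$z(10)=0$. In $\P^5$ we also have $z(11)\geq\chi(11)=5$. Thus
$\sigma(5)=10$.

The sets in $(i)(a)$ are complete intersections. The case $n=m=2$ is
\cite[Theorem 6.3]{GGSV}, which we recalled in the introduction. Lemma
\ref{few} handles $3\leq s\leq n$. By Lemmas \ref{numerical} and
\ref{special}, we may therefore assume that
\[
m=2,\quad n\geq3,\quad n+1\leq s<N_2,\quad
(n,s)\neq(3,8),\,(3,9),\,(4,14).
\]
Put $\theta=(n+2)(n+3)/6$. Then $N_3=(n+1)\theta$, and $3\theta$ is an
integer.

\smallskip
\noindent{\it Case 1: $s<\theta$.}
Here $\dim M_3\geq(n+1)(\theta-s)\geq(n+1)/3>1$. So $\sdef(I,2)>1$ by
Lemma \ref{moving}.

\smallskip
\noindent{\it Case 2: $(n,s)=(4,7)$.}
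By Theorem \ref{AH}, $\dim I^{(2)}_3=1$, and hence $I^{(2)}_2=0$. By
Corollary \ref{lowdim}, $M_4=0$. By Lemma \ref{generation}, $M$ has no
generators of higher degree. So $\sdef(I,2)=1$.

\smallskip
\noindent{\it Case 3: $(n,s)=(3,7)$.}
The three quadrics through $\X$ generate the ideal $J$ of a reduced
complete intersection $\X\cup\{p\}$, a Cayley octad. Thus $J^2=J^{(2)}$,
and in each degree $I^{(2)}/J^2$ embeds in the space of $1$-jets at $p$.
By Theorem \ref{AH}, $I^{(2)}_3=0$ and $I^{(2)}_4=(J^2)_4\oplus\k F$ for
some quartic $F$.

Suppose that $F(p)=0$. A general pencil in $J_2$ cuts out a smooth curve
$C$ of genus one. Let $g\in J_2$ lie outside the pencil. The function
$F/g^2$ on $C$ has at most one pole, which is simple, so it is constant.
Hence $F|_C$ vanishes to order at least two at $p$. The tangent directions
of these curves are dense among all directions at $p$. So $F$ is singular
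at $p$, and $F\in J^2$, a contradiction.

Therefore $F(p)\neq0$, and the multiples of $F$ realize every $1$-jet at
$p$ in each degree at least $5$. It follows that
$I^{(2)}=J^2+\langle F\rangle$. Since $(I^2)_4=(J^2)_4$, we conclude that
$\sdef(I,2)=1$.

\smallskip
\noindent{\it Case 4: $s\geq\theta$ and $(n,s)\neq(3,7),(4,7)$.}
By Theorem \ref{AH}, $I^{(2)}_3=0$, so $\sdef(I,2)\geq z(s)$. If $s>s^*$,
then $n\geq4$, and $z(s)\geq2$ by Lemma \ref{many}. If $s\leq s^*$, then
$\sdef(I,2)=z(s)$ by Lemma \ref{generation}. By Theorem \ref{threshold},
this number is zero for $s\leq\sigma$, positive for $s=\sigma+1$, and at
least $2$ for $s\geq\sigma+2$.

For $n=3$, Corollary \ref{lowdim} gives $\theta=\sigma=5$ and $z(6)=1$.
For $n=4$, it gives $\theta=\sigma=7$ and $z(8)\geq2$. For $n=5$, we saw
that $z(\sigma+1)\geq5$. This completes the proof.
\end{proof}

The same results give the exact defect in a range beyond the threshold.

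\begin{cor}
There is a constant $C$ such that, if
$\frac{3-\sqrt3}{6}n^2+Cn^{7/4}\leq s\leq s^*$, then
\[
\sdef(I_\X,2)=\binom{n+1}{4}-\binom{\binom{n+1}{2}+1-s}{2}.
\]
\end{cor}

\begin{proof}
By enlarging $C$ we may assume that $n$ is large. Theorem \ref{asymptotic}
gives $\kappa(\sigma)=-\chi(\sigma)=O(n^{7/2})$. By Lemma \ref{growth},
$\varepsilon$ decreases strictly until it vanishes. So
$\kappa(\sigma+j)>0$ implies $\kappa(\sigma)\geq1+2+\cdots+(j+1)$. For
suitable $C$ we thus have $\kappa(s)=0$ and $s\geq(n+2)(n+3)/6$. Then
$\sdef(I_\X,2)=z(s)=\chi(s)$.
\end{proof}

\begin{exmp}\label{thirteen}
One might expect $\sigma(n)$ to be the largest integer allowed by
\eqref{upper}. This is true for $n=3,4,5$. For $n=6$ it would give $13$,
since $\chi(13)=-1$. We show that canonical curves supply an unexpected
relation among the quadrics through thirteen points.

A general canonical curve $C\subseteq\P^6$ of genus $7$ is cut out by ten
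quadrics. Mukai \cite{Mu} proved that the kernel of
$\Sym^2(I_C)_2\to R_4$ contains an element of rank $10$. Such an element
determines $(I_C)_2$, and hence $C$. There is a canonical curve of genus
$7$ through $13$ general points, by a theorem of Stevens (see
\cite[Theorem 1.2]{LV}). The canonical curves with $13$ marked points form
an irreducible family of dimension $18+48+13=79$, whereas $(\P^6)^{13}$
has dimension $78$. So $13$ general points lie on infinitely many general
canonical curves, and two of them give independent elements of $K_\X$.

Thus $\kappa(13)\geq2$, so $z(13)\geq1$ and $\sigma(6)\leq12$, in
agreement with \cite[Section 6]{MX}. The example of twelve points reported
there gives $\sigma(6)=12$. We do not know whether \eqref{upper}
determines $\sigma(n)$ for all large $n$.
\end{exmp}

\end{document}
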